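\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{A generic Torelli theorem for all Fano-K3 pairs}
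\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano threefold in any of the 105 deformation families, and let $Y$ be a smooth anticanonical K3 surface. We prove that a general pair $(X,Y)$ is determined by the marked mixed Hodge structure on $H^3(X\setminus Y)$. This extends a theorem of Aguilar, Green and Griffiths on cubic threefolds. We show that the marking cannot always be omitted, and in the cubic case we remove the assumption that $X$ is general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derivative of a period map often contains enough algebra to rebuild the equations of a variety, and most generic Torelli theorems are proved in this way. Aguilar, Green and Griffiths \cite{AGG} developed the method for mixed Hodge structures, or MHS, and applied it to \emph{Fano-K3 pairs} $(X,Y)$, where $X$ is a smooth Fano threefold and $Y\in|-K_X|$ is smooth. Their main theorem says that, when $X$ is a cubic threefold, the MHS on $H^3(X\setminus Y)$ determines a generic pair. The proof takes place in the Jacobian ring of the cubic. It also uses infinitesimal Torelli for $X$, which fails in many other families.

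The first goal of this paper is to prove the theorem for every family of Fano threefolds. Following Beauville \cite{Be}, a \emph{marking} of $X$ is an isomorphism of $\Pic X$ with a fixed lattice $R$. A \emph{marked family} is a deformation class of marked Fano threefolds, and we write $\cF$ for the corresponding moduli stack of pairs. With $T=R^\perp\subset H^2(Y,\Z)$, there is an exact sequence of integral MHS with polarized graded pieces
\begin{equation}\label{eq:ext}
0\to H^3(X)\to H^3(X\setminus Y)\to T(-1)\to 0 .
\end{equation}
The discriminant group $T^*/T$ is canonically $R^*/R$. We call an isomorphism between two such graded-polarized MHS \emph{marked} if it induces the identity on $R^*/R$.

\begin{thm}\label{thm:main}
For every marked family of smooth Fano threefolds there is a dense Zariski open subset $\cF^\circ\subset\cF$ with the following property. Let $(X,Y)\in\cF^\circ$, let $(X',Y')\in\cF$ be arbitrary, and let
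\[\phi\colon H^3(X\setminus Y)\to H^3(X'\setminus Y')\]
be a marked isomorphism. Then $\Gr^W_4\phi$ is induced by an isomorphism of marked pairs $(X',Y')\cong(X,Y)$.
\end{thm}

When $b_3(X)=0$, the theorem only says that $Y$ determines $X$. Several cases of this are noted in \cite[\S4]{Be}, and genus $12$ is treated in \cite{BKM}. The substance of the theorem lies in the 46 families with $b_3(X)>0$, where the threefolds containing a given $Y$ have moduli.

The second goal is to clarify the role of the marking. Example \ref{ex:marking} gives a family in which the unmarked MHS does not determine the very general pair, so the statement of \cite{AGG} does not extend word for word. In Picard rank one, however, neither the marking nor the family needs to be specified, with one possible exception.

\begin{cor}\label{cor:rankone}
Let $(X,Y)$ be a general pair in a family with $\rho(X)=1$ and $(-K_X)^3\neq12$. Any Fano-K3 pair with an isomorphic graded-polarized MHS is isomorphic to $(X,Y)$.
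\end{cor}

Finally, we return to the cubic threefold, where only $Y$ has to be general.

\begin{thm}\label{thm:cubic}
Let $X$ be any smooth cubic threefold and let $Y\in|-K_X|$ be general. Among all pairs formed by a smooth cubic threefold and a smooth anticanonical surface, $(X,Y)$ is determined by the polarized Hodge structures $\Gr^W_3H^3(X\setminus Y)$ and $\Gr^W_4H^3(X\setminus Y)$.
\end{thm}

Our proof of Theorem \ref{thm:main} is global. By the Torelli theorem for K3 surfaces we may assume $Y'=Y$. We move $Y$ in a pencil on the fixed threefold $X$, so that $X'$ becomes a multivalued family over $\Pp^1$. Using the extension class of \eqref{eq:ext}, we show that this family has no singular member and is single valued. Its total space is then a Fano fourfold, and Mori theory identifies it with $X\times\Pp^1$. Section \ref{sec:periods} contains the Hodge theory, Section \ref{sec:threefolds} constructs the spaces in which limits are taken, and Section \ref{sec:torelli} gives the proof. We do not prove that the period map is injective at every pair; see Question \ref{q:global}.

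Wang \cite{Wa} has given new proofs of the technical genericity statements in \cite{AGG}. Torelli theorems for log Calabi-Yau pairs with maximal boundary are due to Gross, Hacking and Keel \cite{GHK} for surfaces, and to Lutz \cite{Lu} for certain blow-ups of toric threefolds. We rely on the classification of Fano threefolds \cite{IP,MM}, whose numbering we use, and on Beauville's deformation theory \cite{Be}. The use of periods as coordinates goes back to the integrable system of Markushevich \cite{Ma}. The last step of the proof is in the spirit of Sommese's work on ample divisors \cite{So}.

\section{Periods of Fano-K3 pairs}\label{sec:periods}

\subsection{Markings}
We put $N=-K_X$ and $n=h^{2,1}(X)$, and we use the same letter for a divisor class on $X$ and for its restriction to $Y$.

If $\phi$ is a marked isomorphism, then $\Gr_4^W\phi$ and the identity of $R$ glue to a Hodge isometry $H^2(Y,\Z)\to H^2(Y',\Z)$ that preserves the ample class $N$. By the Torelli theorem it comes from an isomorphism $Y'\cong Y$. We may therefore assume that
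\begin{equation}\label{eq:same}
Y'=Y\quad\text{and}\quad\Gr_4^W\phi=\mathrm{id},
\end{equation}
and the problem is to extend the identity of $Y$ to an isomorphism $X'\cong X$.

\begin{exmp}\label{ex:marking}
Let $X,X'\subset\Pp^2\times\Pp^2$ be very general divisors of bidegrees $(1,2)$ and $(2,1)$. Both belong to family 2-24, and $Y=X\cap X'$ is anticanonical in both. Since $b_3=0$, the two MHS are equal to $T(-1)$.

An isomorphism of pairs would be an automorphism of $Y$ exchanging the hyperplane classes $h_1,h_2$. It would act on $T$ by $\pm1$, hence on $R^*/R\cong\Z/21$ by $\pm1$. But $h_1^2=h_2^2=2$ and $h_1h_2=5$, so the exchange fixes the non-zero class $(h_1+h_2)/7$ and negates the non-zero class $(h_1-h_2)/3$. Thus the pairs are not isomorphic.
\end{exmp}

\subsection{Infinitesimal Torelli}
From now on K3 surfaces may have ADE singularities, except for those in points of $\cF$. Fix a generator $\omega$ of $H^0(K_Y)$, depending only on $Y$ in families. Let $\Omega$ be the $3$-form on $X$ with a simple pole along $Y$ and residue $\omega$. The \emph{periods} of $(X,Y)$ are the integrals of $\Omega$ over classes in $H_3(X\setminus Y,\Q)$. For smooth $Y$ the form $\Omega$ spans $F^3$. Hence an isomorphism satisfying \eqref{eq:same} preserves $\Omega$ and matches the periods.

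\begin{lem}\label{lem:local}
Let $X$ be a smooth Fano threefold and let $Y\in|N|$ be a K3 surface.
\begin{enumerate}
\item[(a)] The map $\Def(X,Y)\to\Def(Y,R)$ is a submersion of smooth germs, with relative tangent space $H^1(T_X(-Y))=H^1(\Omega^2_X)$.
\item[(b)] There are $n$ classes in $H_3(X\setminus Y,\Q)$ whose periods are coordinates on its fibres.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the theorem of \cite{Be}, extended to ADE surfaces in \cite[\S1.2]{KLPZ}. For (b), a first order deformation fixing $Y$ is given by a cocycle of vector fields vanishing on $Y$. Contraction with $\Omega$ turns it into a cocycle of holomorphic $2$-forms. The derivative of $[\Omega]$ is the image of this class under $H^1(\Omega_X^2)=F^2H^3(X)\to H^3(X\setminus Y)$. This map is injective because $H_3(Y,\Q)=0$.
\end{proof}

\subsection{Limits of periods}

\begin{defn}
An \emph{extension} of a polarized K3 surface $(Y,N)$ is a normal Gorenstein projective threefold that contains $Y$ as an ample anticanonical Cartier divisor, with normal bundle isomorphic to $N$.
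\end{defn}

\begin{lem}\label{lem:plt}
If an extension $X$ is not the cone over $(Y,N)$, then $(X,Y)$ is plt.
\end{lem}

\begin{proof}
The pair is plt near $Y$ by inversion of adjunction. As $Y$ is ample, $X$ has finitely many non-rational singular points. If it has none, then it is canonical and we are done. Otherwise Ishii's theorem \cite{Is} says that $X$ is a projective cone over a K3 or abelian surface. Then $Y$ misses the vertex and is linearly equivalent to the section at infinity, so $X$ is the cone over $(Y,N)$.
\end{proof}

The next lemma is a logarithmic form of a familiar principle: in a degeneration with canonical singularities, the volume form lives on the original central fibre (compare \cite{KLSV}).

\begin{lem}\label{lem:limit}
Let $(\cY,\omega)$ be a projective family of K3 surfaces over a disc, with central fibre $\bar Y$. Let $t$ tend to $0$ along the positive real axis.
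\begin{enumerate}
\item[(a)] Let $\cX\supset\cY$ be a flat family of extensions, smooth for $t\ne0$, whose central fibre $\bar X$ is not a cone. For a flat family $\gamma_t\in H_3(X_t\setminus Y_t,\Q)$, the period $\int_{\gamma_t}\Omega$ has a limit. The limit lies in a countable set depending only on $(\bar X,\bar Y,\omega|_{\bar Y})$.
\item[(b)] Let $C_t\subset Y_t$ be a flat family of curves with central fibre $\bar C$. For a flat family $\Gamma_t\in H_2(Y_t,C_t;\Q)$, the integral $\int_{\Gamma_t}\omega$ has a limit. The limit lies in a countable set depending only on $(\bar Y,\bar C,\omega|_{\bar Y})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\Xi=\Sing\bar X\cup\Sing\bar Y$. Choose a log resolution $\mathfrak X$ of $(\cX,\bar X+\cY)$ that is an isomorphism at the points of $\bar X\setminus\Xi$. Let $D_0$ and $\tilde\cY$ be the strict transforms of $\bar X$ and $\cY$, and let $D_1,D_2,\dots$ be the other components of the central fibre. We may assume that the preimage $E\subset D_0$ of $\Xi$ is a divisor, with $E+\tilde\cY|_{D_0}$ normal crossing.

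By Lemma \ref{lem:plt} and inversion of adjunction, $(\cX,\bar X+\cY)$ is log canonical and has no log canonical centre inside $\Xi$. Hence $\eta=\frac{dt}{t}\wedge\Omega$ has simple poles along $D_0$ and $\tilde\cY$, and no other poles.

Away from $\tilde\cY$, choose local coordinates in which $t$ is a monomial divisible by $z_1$, with $D_0=\{z_1=0\}$ if the point lies on $D_0$. Then $\eta=\frac{dt}{t}\wedge\alpha$, where $\alpha=g\,dz_2\,dz_3\,dz_4$ with $g$ holomorphic. Moreover $z_1$ divides $g$ if the point is not on $D_0$. In both cases $\alpha$ restricts to zero on every $D_j$ with $j>0$. A partition of unity gives a smooth form $\alpha$ on $\mathfrak X\setminus\tilde\cY$ that restricts to $\Omega$ on $D_0$ and on the fibres over $t\neq 0$, and to zero on the other $D_j$.

The divisor $\tilde\cY$ is transverse to the strata of the central fibre, so we can keep the cycles $\gamma_t$ outside a fixed neighbourhood of it. By subanalytic triangulation, they are the slices of a compact chain over a segment $[0,\epsilon]$. Stokes' theorem gives $\int_{\gamma_t}\Omega\to\int_{\gamma_0}\alpha$. The limit is the integral of $\Omega$ over the part of $\gamma_0$ in $D_0$, which is a relative cycle of $(D_0\setminus\tilde\cY,E)$.

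It remains to see that the countable group of these relative periods does not depend on $D_0$. Because of the normal crossings,
\[H^3(D_0\setminus\tilde\cY,E)=H^3_c(\bar X\setminus\Xi,Rj_*\Q),\]
where $j$ is the inclusion of the complement of $\bar Y$. If one resolution dominates another, the resulting identification is given by pull-back, so it preserves the class of $\Omega$.

(b) After a base change, take a simultaneous resolution of $\cY$. There $\omega$ is a smooth relative form. The same triangulation argument shows that the limit is the integral of $\omega$ over a chain in the minimal resolution of $\bar Y$, with boundary in the union of the preimage of $\bar C$ and the exceptional curves.
\end{proof}

\section{Fano threefolds containing a given K3 surface}\label{sec:threefolds}

\subsection{Notation}
By \cite{MM}, there is a sequence of smooth Fano threefolds
\[X=X_k\to X_{k-1}\to\dots\to X_0,\]
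where $X_i$ is the blow-up of a smooth irreducible curve $C_i\subset X_{i-1}$, and $X_0$ is primitive, that is, not such a blow-up. The nef cone is constant in a marked family \cite{Wi2}, so all members have a sequence of the same type. Put $n_0=h^{2,1}(X_0)$ and $n_i=g(C_i)$ for $i\geq1$. Then $n=\sum n_i$.

Let $Y_i\subset X_i$ be the image of $Y$. The map $Y_i\to Y_{i-1}$ is the blow-up of $C_i$; it is crepant and contracts finitely many curves. Thus $Y_i$ is an anticanonical K3 surface in $X_i$, and it depends only on the marked surface $Y$. Another member $X'$ of the marked family containing $Y$ is determined by its \emph{data}: an extension $X_0'$ of $Y_0$, and curves $C_i'$ in the linear systems $|C_i|$ of Weil divisors on $Y_{i-1}$.

Let $M_0$ be a smooth irreducible variety carrying a versal family of members of the marked family. We shrink $M_0$ when convenient. Let $M$ be the variety of pairs $(X,Y)$ with $X\in M_0$ and $Y\in|N|$ a K3 surface.

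\begin{prop}\label{prop:bundles}
For each $i$ with $n_i>0$ there is a bundle $P_i\to M$ of weighted projective stacks of dimension $n_i$, with trivial generic stabilizer, and a section $\sigma_i$. They have the following properties.
\begin{enumerate}
\item[(a)] For $i\ge1$ the fibre of $P_i$ is $|C_i|$. The bundle $P_0$ carries a flat family of extensions of $Y_0$, none of which is a cone. The sections give the data of $X$. Along $\sigma_0$, the fibre of $P_0$ is \'etale over the fibre of $\Def(X_0,Y_0)\to\Def(Y_0,\Pic X_0)$.
\item[(b)] Let $(X,Y)\in M$, and let $(X',Y)$ be a very general point of $\cF$. The $i$-th datum of $X'$ occurs in the fibre of $P_i$ if $n_i>0$, and it equals that of $X$ if $n_i=0$.
\item[(c)] Locally on $M$ there is a submersion $M\to\cK$ such that $Y$ and the $P_i$, with their families, are pulled back from $\cK$. Each fibre of $M\to\cK$ maps submersively to a fibre of $\Def(X,Y)\to\Def(Y,R)$.
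\end{enumerate}
\end{prop}

The proof occupies the next three subsections. Except in \S\ref{ss:mukai}, we take $\cK=\Def(Y,R)$.

\subsection{Curves}
Let $I$ be the ideal of $C_i$ in $Y_{i-1}$. Then $|C_i|$ is the space of lines in $\operatorname{Hom}(I,\Oo)$, and we have
\begin{equation}\label{eq:curve}
0\to\Oo_{Y_{i-1}}\to\mathcal{H}om(I,\Oo_{Y_{i-1}})\to\omega_{C_i}\otimes\omega_{Y_{i-1}}^{-1}\to0 .
\end{equation}
Since $H^1(\Oo_{Y_{i-1}})=0$, these spaces form a $\Pp^{n_i}$-bundle, which has the required properties.

\subsection{Complete intersections}
In this subsection and the next we treat $X_0$, and we drop the subscript.

Suppose that $X$ is $\Pp^3$, a quadric, a del Pezzo threefold of degree at most $4$, a prime threefold of genus at most $5$, or primitive with $\rho\geq2$. The last class consists of five toric varieties, three families of divisors in $\Pp^2\times\Pp^2$ (2-6, 2-24, 2-32), four families of double covers of toric varieties (2-2, 2-8, 2-18, 3-1), and the family 3-2.

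In each case $X$ is a complete intersection $F=0$ in the smooth locus of a toric variety, whose Cox ring $S=\C[x_1,\dots,x_m]$ is graded by $R$. In genus $3$ and for 2-6 this describes the general member. That is enough, because these two families occur only with $k=0$. Put $D_j=\deg x_j$, let $G\in S_N$ define $Y$, and set $A=S/(F,G)$. We claim that:
\begin{enumerate}
\item[(i)] $A$ is a domain, and the torsor over $Y$ defined by $R$ is open in $\Spec A$;
\item[(ii)] $A_D=H^0(Y,D)$ for $D=rN$ and for $D=D_j-rN$, where $r\geq0$.
\end{enumerate}
This is standard for $\rho=1$. For $\rho\geq2$, except in family 3-2, the ring $S/(F)$ is the Cox ring of $X$, which gives (i). Each $D_j$ is either nef and big or the class of a rational surface with $H^1(\Oo)=0$. Therefore $H^1(X,D_j-N)=0$, and (ii) holds for $D_j$; it holds for $rN$ by Kodaira vanishing. For $r\geq1$ the class $D_j-rN$ has negative degree on $Y$, unless $r=1$ and $x_j$ is the covering coordinate in 2-2, 2-8 or 3-1. In those cases $D_j-N$ is zero or is another $D_l$.

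In family 3-2 the ambient variety is a $\Pp^2$-bundle over $\Pp^1\times\Pp^1$. The $D_j$ are $u,u,v,v,\xi,\xi,\xi-u-v$, where $u,v$ are the rulings, and we have $X\in|v+2\xi|$ and $N=u+\xi$. The complement of the torsor in $\Spec A$ has dimension at most $4$, while the torsor has dimension $5$. This gives (i). For $D=D_j$ or $rN$, the group $H^1(D-v-2\xi)$ vanishes on the ambient variety, so $S_D\to H^0(X,D)$ is onto. The four classes $D_j$ have degrees $3,6,11,2$ on $Y$, all less than $N^3=14$, and (ii) follows as before.

By (i) and (ii), $A$ is the subring of $\bigoplus_DH^0(Y,D)$ generated in the degrees $D_j$. In particular it depends only on the marked surface $Y$.

We now use deformations of negative weight, following Pinkham \cite{Pi}. Consider graded rings $\tilde A$ with a non-zero-divisor $s$ of degree $N$ and an identification $\tilde A/(s)=A$. Write $(f_l)=(F,G)$. Since $A$ is a complete intersection,
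\[\tilde A=S[s]\Big/\Big(f_l+\sum_{r\geq1}s^rg_{lr}\Big).\]
Substituting $x_j+s^rh_j$ for $x_j$ does not affect the terms of order less than $r$. It changes $(g_{lr})_l$ by the image of $(h_j)$ under the Jacobian map
\[\partial_r\colon\bigoplus_jA_{D_j-rN}\to\bigoplus_lA_{\deg f_l-rN}.\]
This map is injective, because its kernel consists of derivations of degree $-rN$, and $H^0(T_Y\otimes N^{-r})=H^0(N^{-r})=0$. So, locally on $M$, we can choose complements $V_r$ to the images of the $\partial_r$. By induction on $r$, every $\tilde A$ has a unique normal form with $(g_{lr})_l\in V_r$. Rescaling $s$ acts on $V_r$ with weight $r$, and we define
\[P_0=\Big[\Big(\bigoplus V_r\setminus\{0\}\Big)\Big/\C^*\Big].\]

A point of $P_0$ gives the threefold $\Proj\bigoplus_r\tilde A_{rN}$. This is an extension of $Y$, since the quotient of its ring by $s$ is the normal Gorenstein ring $\bigoplus H^0(Y,rN)$.

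Suppose that this extension is a cone. The ring $\tilde A$ extends each line bundle in $R$ to the formal neighbourhood of $Y$, and such an extension is unique because $H^1(Y,N^{-r})=0$. Hence $\tilde A_D$ embeds in $\bigoplus_rs^rH^0(Y,D-rN)$. By (ii) this embedding is bijective for $D=D_j$. Thus $\tilde A=A[s]$ and the normal form is zero, a contradiction.

A smooth member $X'$ containing $Y$, with equations $F'$ and $G'$, gives the ring $\tilde A=S/(F')$ with $s=G'$. This ring is generated by the sections of the $D_j$ on $X'$, so $X'$ corresponds to a unique point of $P_0$. By uniqueness of the normal form, the fibre of $P_0$ is then a local moduli space for $X'$ relative to $Y$. By Lemma \ref{lem:local} it has dimension $n_0$; in particular $X'=X$ if $n_0=0$.

Finally, $V_1\ne0$. Otherwise the normal sequence of $Y\subset X$ would always split, and the members of $|N|$ would not vary in moduli. Hence the generic stabilizer is trivial.

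\subsection{Linear sections of homogeneous varieties}\label{ss:mukai}
Two of the remaining cases have $n_0=0$. If $X$ is the quintic del Pezzo threefold, then $Y\subset\Pp^6$ is cut out by five Pfaffians and one more quadric. The linear syzygies involve exactly the Pfaffians, so $Y$ determines $X$. If $X$ is prime of genus $12$, then $k=0$, and a surface $Y$ of Picard rank one determines $X$ by \cite[Theorem 1.3]{BKM}.

There remain the prime threefolds of genus $6\leq g\leq10$, for which again $k=0$. Let $\Sigma$ be the homogeneous Mukai variety of genus $g$. A general $X$ is a linear section of $\Sigma$, intersected with a quadric if $g=6$. For $Y$ of Picard rank one, the embedding $Y\subset\Sigma$ is unique up to automorphisms of $\Sigma$ (\cite{Mu}, \cite[Theorems 1.1 and 1.3]{BKM}).

We take for $M_0$ an open set of embedded threefolds, and for $\cK$ the space of embedded surfaces. Let $Y\subset\Sigma$ be defined by linear forms $\ell_j$, together with a quadric $q$ if $g=6$. In the cone over $\Sigma$ with new coordinate $s$, consider the extensions
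\[\ell_j+a_js=0,\qquad q+s\ell+cs^2=0\ \ (\text{if }g=6),\]
where $\ell$ lies in a complement to the span of the $\ell_j$. Give $a_j$ and $\ell$ weight $1$, and $c$ weight $2$. The non-zero parameters define $P_0$. Its fibres have dimension $10,7,5,3,2$ for $g=6,\dots,10$, which equals $n$. Property (b) follows from the uniqueness of the embedding.

The differential in (a) is the connecting map $H^0(N_{X/\Sigma}\otimes N^{-1})\to H^1(T_X\otimes N^{-1})$, which does not depend on $Y$. By (b) and the equality of dimensions it is bijective for general $X$. This also gives (c).

Suppose that one of these extensions is a cone. Then all quadrics containing it are singular at the vertex. If the vertex is the point where only $s$ is non-zero, all parameters vanish. Otherwise the vertex projects to a point $p\in\Sigma$ whose tangent space contains the span of $Y$. Now $\Sigma\cap T_p\Sigma$ is the cone over the variety of lines through $p$. For $g=6,\dots,10$ this variety is $\Pp^1\times\Pp^2$, $\mathrm{G}(2,5)$, $\Pp^1\times\Pp^3$, the Veronese surface, and the twisted cubic. For $g=6$ the span of $Y$ would equal $T_p\Sigma$ and would meet $\Sigma$ in dimension $4$ instead of $3$. For $g\geq7$ the surface $Y$ would be a linear section of a variety of degree at most $5$. Both are impossible, and Proposition \ref{prop:bundles} is proved. \qed

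\subsection{Variation of the intermediate Jacobian}
Taking the Jacobian of $C_i'$, or the intermediate Jacobian of $X_0'$, defines a rational map $J_i$ from $P_i$ to the Satake compactification of $\mathcal A_{n_i}$. The following argument is modelled on one of van Geemen and Voisin \cite{GV}.

\begin{lem}\label{lem:nonconstant}
If $n_i>0$, then $J_i$ is not constant on the general fibre of $P_i$.
\end{lem}

\begin{proof}
Suppose that it is. Take $Y$ very general, so that the Hodge group of $T$ is $\mathrm{SO}(T)$, and vary the $i$-th datum only. After a finite cover, both graded pieces of \eqref{eq:ext} are constant. The extension class is then an admissible normal function with values in a fixed torus, and it is not constant by Lemma \ref{lem:local}(b). Therefore $T\otimes H^3(X,\Q)$ contains a non-zero Hodge substructure of level one; compare \cite[\S2.2]{AGG}.

If the Hodge Lie algebra of $T\oplus H^3(X)$ is the product of those of the summands, every substructure has the form $T\otimes H$ and has level three. So, by Goursat's lemma, $\mathfrak{so}(T)$ is a factor of the Hodge Lie algebra of $H^3(X)$. This Hodge structure has level one, so it contains a spin or half-spin representation of $\mathfrak{so}(T)$ \cite[\S1.3]{De}. By the classification, $b_3>0$ implies $\rho\leq4$, so $T$ has rank at least $18$. This gives $b_3(X)\geq2^8$, whereas $b_3\leq104$ for all Fano threefolds.
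\end{proof}

\section{The generic Torelli theorem}\label{sec:torelli}

\subsection{The correspondence}
Suppose that Theorem \ref{thm:main} is false. In an admissible variation of MHS, the integral Hodge classes of given self-intersection form an algebraic variety that is finite over the base \cite{BPS}. Applying this to homomorphisms between the MHS of two pairs, we find that the counterexamples form a constructible set dominating $\cF$.

We obtain a finite surjection $Z\to M$, with $Z$ normal and irreducible, and the following objects over a dense open set $Z^\circ$:
\begin{itemize}
\item a second family of pairs $(X'_z,Y_z)\in\cF$, with $X'_z$ not isomorphic to $X_z$ relative to $Y_z$;
\item a flat family of isomorphisms $\phi_z$ satisfying \eqref{eq:same}.
\end{itemize}
The two pairs have the same periods. By Lemma \ref{lem:local}(b), the second family therefore also dominates $\cF$. After enlarging $Z$, Proposition \ref{prop:bundles}(b) gives rational maps $\tau_i\colon Z\dashrightarrow P_i$ over $M$. We shall prove that $\tau_i=\sigma_i$ whenever $n_i>0$, which is a contradiction. If $n=0$ there is nothing left to prove.

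\subsection{Behaviour in codimension one}
Since $P_i\to M$ is proper, $\tau_i$ is defined outside codimension two as a map to the coarse space.

\begin{prop}\label{prop:codim}
Let $W\subset P_i$ be a closed subset of codimension at least two that is locally pulled back from $\cK$. Then $\tau_i^{-1}(W)$ has codimension at least two in $Z$.
\end{prop}

\begin{proof}
We first express the periods of a threefold in terms of its data. The group $H_3(X_i\setminus Y_i,\Q)$ is spanned by $H_3(X_{i-1}\setminus Y_{i-1},\Q)$, by tubes over $2$-cycles of $Y_i$, and by the following cycles. Choose a $2$-chain $\Gamma$ in the smooth locus of $Y_i$ with boundary on $C_i$. Close up the tube over $\Gamma$ by discs in the fibres of the exceptional divisor. These cycles account for the summand $H_1(C_i)$ of $H_3(X_i)$. As $\Omega$ restricts to zero on the exceptional divisor, their periods are $2\pi\sqrt{-1}\int_\Gamma\omega$.

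Now let $E\subset Z$ be a prime divisor and let $z\in E$ be general. Choose a disc through $z$ transverse to $E$. After a base change, the $\tau_i$ lift along it to the stacks $P_i$. The periods of $(X_z,Y_z)$ are limits of periods of the first family, hence of the second. By the previous paragraph and Lemma \ref{lem:limit}, they lie in a countable set that depends only on $Y_z$ and on the points $\tau_i(z)$. (Data with $n_i=0$ contribute only periods of $Y_z$.)

Work locally over $\cK$, and let $P_\cK$ be the fibre product of the bundles $P_i$ over $\cK$. By Lemma \ref{lem:local}(b), each fibre of $E\to P_\cK$ has countable image in $\Def(X,Y)$. Let $e\in\{0,1\}$ be the codimension of the image of $E$ in $\cK$. By Proposition \ref{prop:bundles}(c), the image in $\Def(X,Y)$ of a general fibre of $E\to\cK$ has dimension at least $n-1+e$. The same therefore holds for its image in the $n$-dimensional fibre of $P_\cK$. So the image of $E$ in $P_\cK$ has codimension at most one, and $\tau_i(E)$ is not contained in $W$.
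\end{proof}

The same argument, with $Z$ in place of $E$, shows that $Z\to P_\cK$ has maximal rank at a general point.

\subsection{Restriction to a pencil}
Assume that $n>0$ and that the family is not 2-1. Then $|N|$ is base point free. It is very ample, or else it defines a double cover of a variety of minimal degree \cite[Chapter 2]{IP}. In both cases the members of a general pencil have at worst nodes. For the double covers, this follows by choosing a pencil that is Lefschetz for the image and for the branch surface, and whose member through the vertex, if there is one, is general.

Fix a general $X$ and a general pencil $\Lambda\subset|N|$. Thus $\Lambda\cong\Pp^1$ is a complete curve in $M$, and it avoids any prescribed subset of codimension two. Let $B$ be the normalization of a component of its preimage in $Z$, and let $d$ be the degree of $B\to\Lambda$. It suffices to prove $\tau_i=\sigma_i$ on $B$.

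Call a point of $P_0$ \emph{good} if its threefold is smooth and the \'etaleness condition of Proposition \ref{prop:bundles}(a) holds there. This is an open condition, and it holds along $\sigma_0$.

\begin{lem}\label{lem:numerical}
In $P_i|_\Lambda$, the cycle $\tau_{i*}B$ is numerically equivalent to $d\,\sigma_i(\Lambda)$. If $n_0>0$, then all points of $\tau_0(B)$ are good.
\end{lem}

\begin{proof}
The indeterminacy locus of $J_i$ has codimension at least two. By Proposition \ref{prop:codim}, $J_i$ is a morphism near $\tau_i(B)$. It is constant on $\tau_i(B)$, since $H^3(X'_b)\cong H^3(X)$ is a constant variation. It is also defined and constant on $\sigma_i(\Lambda)$.

Pull back a general hyperplane section of the Satake compactification. We get a divisor $\Theta\subset P_i|_\Lambda$ disjoint from both curves, and by Lemma \ref{lem:nonconstant} it has positive degree on the fibres. The variety $P_i|_\Lambda$ is $\Q$-factorial of Picard rank two, so $\Theta$ and a fibre span its divisor classes. This proves the first claim.

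Consider a component of the locus of points that are not good. If it has codimension at least two, $\tau_0(B)$ avoids it by Proposition \ref{prop:codim}. If it is a divisor, then it is disjoint from $\sigma_0(\Lambda)$, so its intersection number with $\tau_{0*}B$ is zero. It does not contain $\tau_0(B)$, which passes through a general point of $P_\cK$. Hence it is disjoint from $\tau_0(B)$.
\end{proof}

Let $\cY_i\subset X_i\times\Lambda$ be the total space of the pencil of surfaces $Y_i$. Write $L$ for $\Oo_\Lambda(1)$ and its pull-backs. By adjunction, $\omega_{\cY_i/\Lambda}=L$.

\begin{lem}\label{lem:curves}
For $i\geq1$ we have $\tau_i=\sigma_i$ on $B$.
\end{lem}

\begin{proof}
By \eqref{eq:curve}, $P_i|_\Lambda$ is the bundle of lines in an extension
\[0\to\Oo_\Lambda\to\mathcal E\to H^0(\omega_{C_i})\otimes L^{-1}\to0,\]
and $\sigma_i$ is given by $\Oo_\Lambda$. By Lemma \ref{lem:numerical}, $\tau_i$ is given by a line subbundle of $\mathcal E|_B$ of degree zero. Such a subbundle maps to zero in the quotient.
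\end{proof}

We may now assume that $n_0>0$.

\begin{lem}\label{lem:section}
The map $\tau_0|_B$ descends to a section of the stack $P_0$ over $\Lambda$.
\end{lem}

\begin{proof}
Let $b\in B$, let $t$ be a local coordinate on $\Lambda$ at its image, and put $U=X'_{0,b}\setminus Y_{0,b}$. The point $\tau_0(b)$ is good. By Lemma \ref{lem:local}(b), there are classes $\gamma_j\in H_3(U,\Q)$ whose periods, together with $t$, are coordinates on a chart of $P_0|_\Lambda$. We show that along $B$ these periods are functions of $t$.

Let $H$ be the limit MHS of $H^3(X\setminus Y_t)$. The local monodromy $\mu$ of the pencil has finite order and is an automorphism of $H$. We have $X'\setminus Y\supset X_0'\setminus Y_0$. So $\phi$, followed by restriction, gives a morphism of MHS
\[r\colon H\to H^3(U).\]
Since $\mu-1$ kills $W_3H=H^3(X)$, its image is pure of weight $4$. In $\Gr_4^WH$ this image is spanned by vanishing cycles of the surfaces $Y_t$.

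The residue embeds $H^3(U)/W_3$ in $H_2(Y_{0,b})$. As $\Gr^W_4\phi$ is the identity, the map induced by $r$ on weight $4$ is specialization of $2$-cycles, which kills the vanishing cycles. Thus the image of $r\circ(\mu-1)$ is pure of weight $4$ and lies in $W_3$. It is therefore zero. Consequently the periods over the $\gamma_j$ are periods of $(X,Y_t)$ over $\mu$-invariant classes, and they are single valued functions of $t$.

Every local branch of $\tau_0(B)$ is therefore a section over a disc in $\Lambda$. Since $\Lambda$ is simply connected, $\tau_0(B)$ is a section of the coarse space, and it lifts locally to the stack. The lifts glue, because the stabilizer is trivial at its general point.
\end{proof}

We now have a smooth projective family $\cX'\to\Lambda$ of Fano threefolds that contains $\cY_0$ as a relatively anticanonical divisor. The normal bundle of $\cY_0$ in $\cX'$ differs from its normal bundle in $X_0\times\Lambda$ by the pull-back along $\tau_0$ of a line bundle on $P_0$ that is trivial along $\sigma_0$. By Lemma \ref{lem:numerical} the two normal bundles agree. With $N_0=-K_{X_0}$, this says
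\begin{equation}\label{eq:normal}
\Oo_{\cX'}(\cY_0)|_{\cY_0}=N_0\boxtimes L .
\end{equation}

\begin{lem}\label{lem:product}
There is an isomorphism $\cX'\cong X_0\times\Lambda$ that is the identity on $\cY_0$.
\end{lem}

\begin{proof}
By \eqref{eq:normal}, the irreducible divisor $\cY_0$ has ample normal bundle, so it is nef. It is also relatively ample. The class $K_{\cX'}+\cY_0$ is pulled back from $\Lambda$ and restricts to $\omega_{\cY_0}=L^{-1}$. Hence
\[-K_{\cX'}=\cY_0+L\]
is ample, and $\cX'$ is a Fano fourfold.

Choose an extremal ray on which $L$ is positive, and let $\psi$ be its contraction. The fibres of $\psi$ are finite over $\Lambda$, so they have dimension at most one. By \cite[Theorem 1.2]{Wi1}, $\psi$ is a conic bundle or the blow-up of a smooth subvariety of codimension two. In particular a contracted irreducible curve $\Gamma$ satisfies $-K_{\cX'}\cdot\Gamma\leq2$, with equality only for a smooth conic.

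The contracted curves cover at least a divisor, and $\cY_0$ is relatively ample, so one of them meets $\cY_0$. This curve has positive degree on $\cY_0$, by \eqref{eq:normal} if it is contained in $\cY_0$. So $\cY_0$ is positive on the ray, and every contracted irreducible curve satisfies
\[2\geq-K_{\cX'}\cdot\Gamma=\cY_0\cdot\Gamma+L\cdot\Gamma\geq2.\]
Thus $\psi$ is a $\Pp^1$-bundle whose fibres are sections over $\Lambda$. That is, $\cX'=X''\times\Lambda$ for a Fano threefold $X''$.

Since $\cY_0\cdot\Gamma=1$, the projection $\cY_0\to X''$ is birational. It pulls $-K_{X''}$ back to $(\cY_0-L)|_{\cY_0}=N_0$. The projection $\cY_0\to X_0$ has the same two properties. Hence $X''$ and $X_0$ are both equal to $\Proj\bigoplus_rH^0(\cY_0,rN_0)$.
\end{proof}

All the data of $X'$ therefore agree with those of $X$. This proves Theorem \ref{thm:main} outside the family 2-1.

\subsection{The family 2-1}
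Here every anticanonical pencil has reducible members, and we argue differently. The threefold $X_0$ is the hypersurface
\[y^2=x^3+a\,x+b\quad\text{in }\Pp(1,1,1,2,3),\]
where $a$ and $b$ are ternary forms of degrees $4$ and $6$. The curve $C_1$ is the elliptic fibre over a point $c\in\Pp^2$. The surface $Y$ is the Weierstrass fibration over a smooth conic through $c$. We use primes for the corresponding objects of $X'$.

For very general $X_0$, the $21$-dimensional abelian variety $J(X_0)$ is simple, because the monodromy is Zariski dense in the symplectic group. Hence $J(X_0')\cong J(X_0)$ and $C_1'\cong C_1$.

Infinitesimal Torelli holds for $X_0$. Indeed, by duality in the Jacobian ring it amounts to the surjectivity of multiplication in degrees $4+4\to8$, and every monomial of weight $8$ in variables of weights $1$ and $2$ is a product of two monomials of weight $4$; compare \cite{Tu}. So if we fix $X_0$ and vary the conic, $X_0'$ is locally constant.

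Parametrize the conic by $\nu\in H^0(\Pp^1,\Oo(2)^{\oplus3})$. The embedding $Y_0\subset X_0'$ gives a local holomorphic map $\nu\mapsto\nu'$ such that
\begin{equation}\label{eq:weierstrass}
a'\circ\nu'=a\circ\nu,\qquad b'\circ\nu'=b\circ\nu .
\end{equation}
Let $\dot\nu\mapsto\dot\nu'$ be its differential. Since the second pair is general, the map
\[(da',db')\colon\Oo(2)^{\oplus3}\to\Oo(8)\oplus\Oo(12)\]
is surjective, with kernel $\Oo(-14)$. The pairs $(p,\dot\nu)$ with $\dot\nu(p)=0$ form the bundle $\Oo(-1)^{\oplus6}$ on $\Pp^1$. Differentiating \eqref{eq:weierstrass} shows that $(p,\dot\nu)\mapsto\dot\nu'(p)$ maps this bundle to $\Oo(-14)$, hence to zero. Therefore $\dot\nu'=g_\nu\dot\nu$ for a $3\times3$ matrix $g_\nu$.

Symmetry of second derivatives gives $(\partial_ug)v=(\partial_vg)u$ for all $u,v\in\C^3\otimes H^0(\Oo(2))$. Taking decomposable $u,v$ with independent second factors shows that $g$ is constant. So $\nu'=g\nu+\nu_0$, and comparing degrees in \eqref{eq:weierstrass} gives $a'\circ g=a$, $b'\circ g=b$ and $\nu_0=0$. Thus $X_0'\cong X_0$ relative to $Y_0$.

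It remains to show that $c'=c$. Suppose not, and fix $X_0$ and $c$. The point $c'$ lies on the irreducible curve $\Gamma=\{a^3=\kappa b^2\}$ through $c$, along which the fibres have constant $j$-invariant. Let $I$ be the irreducible variety of pairs $(q,c')$, where $q$ is a conic through $c$ and $c'\in q\cap\Gamma\setminus\{c\}$. The isomorphism $\phi$ exists on an open subset of $I$. It continues analytically wherever the two Fano-K3 pairs are smooth.

By Bertini's theorem, this includes a general point of $I$ at which $q$ is tangent to $\Gamma$ at $c'$. Near such a point, two different choices of $c'$ on the same conic give two nearby threefolds containing the same surface and having the same periods. This contradicts Lemma \ref{lem:local}(b) and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Picard rank one}

\begin{proof}[Proof of Corollary \ref{cor:rankone}]
Let $h$ be the ample generator of $R$, and write $h^2=2e$ on $Y$. The MHS determines the rank of $T$, its discriminant $2e$, and the number $n$. The pairs $(2e,n)$ of the 17 families of Picard rank one are
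\begin{gather*}
(2,52),\ (2,21),\ (4,30),\ (4,10),\ (4,0),\ (6,20),\ (6,5),\ (6,0),\ (8,14),\\
(8,2),\ (10,10),\ (10,0),\ (12,7),\ (14,5),\ (16,3),\ (18,2),\ (22,0).
\end{gather*}
They are distinct, so the second pair lies in the same family. Unless $e=6$, the number $e$ is $1$ or a prime power, and the discriminant form on $\Z/2e$ has only the automorphisms $\pm1$. So any isomorphism of graded-polarized MHS is marked up to sign, and Theorem \ref{thm:main} applies.
\end{proof}

For $e=6$ the discriminant form has two more automorphisms, and we do not know whether the marking is needed.

\section{The cubic threefold}

Write $X=\{F=0\}\subset\Pp^4$ and $Y=\{F=Q=0\}$, so that $|-K_X|$ is the space $\Pp^{14}$ of quadrics.

\begin{lem}\label{lem:count}
For every smooth cubic $X$, the set of pairs $(g,H)$, where $g\in\PGL_5$ and $H$ is a hyperplane with $g(X\cap H)=X\cap g(H)$, has dimension at most $13$.
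\end{lem}

\begin{proof}
A projective isomorphism between two hyperplanes has a $5$-dimensional family of extensions to $\Pp^4$. So it suffices to show that the isomorphisms between hyperplane sections form a family of dimension at most $8$. Sections with finite automorphism group contribute at most $4+4$.

Smooth cubic surfaces and those with a single node have finite automorphism group, and the general tangent hyperplane section has a single node. The remaining sections therefore form a family of dimension at most $2$.

Each of them has isolated singularities, so three general partial derivatives of its equation form a regular sequence of quadrics. A linear syzygy among the four partials is then determined by its fourth coefficient. Hence the automorphism group has dimension at most $4$, and these sections contribute at most $2+2+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
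Let $(X',Y')$ have the same polarized graded pieces. By the Torelli theorem of Clemens and Griffiths \cite{CG}, we may assume $X'=X$. The discriminant form on $\Z/6$ has only the automorphisms $\pm1$, so the Torelli theorem for K3 surfaces gives $g\in\PGL_5$ with $g(Y)=Y'$. The cubic $F\circ g$ vanishes on $Y$, and therefore
\[F\circ g=cF+\ell Q\]
for a constant $c\neq0$ and a linear form $\ell$.

If $\ell=0$, then $g$ is an isomorphism of pairs. Otherwise $(g,\{\ell=0\})$ is one of the pairs in Lemma \ref{lem:count}. This pair determines $c$, by restriction to the hyperplane, and hence it determines $Q$ up to a scalar. Such quadrics form a constructible subset of $\Pp^{14}$ of dimension at most $13$, which a general $Q$ avoids.
\end{proof}

The proof of Theorem \ref{thm:main} needs a family of counterexamples in order to move along a pencil. It therefore says nothing about an isolated coincidence of periods, and the following question remains open, even for cubic threefolds.

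\begin{ques}\label{q:global}
Does the marked MHS on $H^3(X\setminus Y)$ determine every pair in $\cF$ when $b_3(X)>0$?
\end{ques}

\end{document}
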